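\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[A fully nonlinear problem with free boundary]{A fully nonlinear problem with free boundary\\ in three and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that solutions of an overdetermined fully nonlinear problem between two entire graphs in $\R^3$ are linear, for every uniformly elliptic operator. We give smooth counterexamples in all dimensions $n\ge5$.
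\end{abstract}
\maketitle

\section{Introduction}

Fix $n\ge2$ and two functions $\phi_0<\phi_1$ of class $C^2(\R^{n-1})$. Writing $x=(x',x_n)$, set
$$\Omega:=\{\phi_0(x')<x_n<\phi_1(x')\},\qquad \J_i:=\{x_n=\phi_i(x')\}.$$
We study functions $u\in C^2(\Omega)\cap C^1(\overline\Omega)$ such that
\begin{equation}\label{P}
\begin{cases}
F(D^2u)=0,\quad 0<u<1&\text{in }\Omega,\\
u=0,\quad|\nabla u|=c_0&\text{on }\J_0,\\
u=1,\quad|\nabla u|=c_1&\text{on }\J_1,
\end{cases}
\end{equation}
where $c_0,c_1$ are constants, $F(0)=0$, and $F$ is uniformly elliptic with constants $0<\lambda\le\Lambda$. No growth condition is imposed on $\phi_0,\phi_1$, and $F$ need not be convex, smooth or rotation invariant.

De Silva and Valdinoci \cite{DV} proved that $u$ is linear when $n=2$, and asked what happens in higher dimensions. Our two theorems answer this question for every $n\ne4$.

\begin{thm}\label{main}
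Let $u$ solve \eqref{P}. Then $c_0=c_1$. Moreover, $u$ is linear and $\J_0,\J_1$ are parallel hyperplanes in each of the following cases:
\begin{itemize}
\item[(a)] $n\le3$;
\item[(b)] $n$ is arbitrary, and $\J_0$ or $\J_1$ is contained in a half-space;
\item[(c)] $n\le8$, and $|F(M)-a\tr M|\le\delta|M|$ for some $a\in[\lambda,\Lambda]$ and all $M$ near $0$, where $\delta>0$ depends only on $n,\lambda,\Lambda$.
\end{itemize}
\end{thm}

\begin{thm}\label{counter}
For every $n\ge5$ there are a uniformly elliptic $F$ with $F(0)=0$, smooth functions $\phi_0<\phi_1$, and a solution $u\in C^\infty(\overline\Omega)$ of \eqref{P} with $c_0=c_1=1$ which is not linear.
\end{thm}

In dimension four we obtain only (b) and (c); we do not settle the general case there. Case (c) includes all rotation invariant operators that are differentiable at $0$, and all operators with $\Lambda/\lambda$ close to $1$.

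For the Laplacian, \eqref{P} is a model of an ideal jet and a free boundary version of De Giorgi's conjecture. In that setting, flatness theorems for minimizers are due to Valdinoci \cite{V}, following Savin \cite{S2}, and stable solutions in $\R^3$ were classified in \cite{CFFS}. Kamburov \cite{K} constructed a solution between two non-planar graphs in $\R^9$, so the dimension in (c) is optimal. These works make use of the energy functional.

Less is known without an energy. For monotone solutions of $F(D^2u)=f(u)$, under compatibility conditions on $F$ and $f$, one-dimensional symmetry was proved in the plane in \cite{DS}. Savin \cite{S1} proved it in any dimension when a level set is Lipschitz, flat, or bounded on one side by a hyperplane; case (b) is the counterpart of this last result. We know of no earlier result for \eqref{P} with general $F$ and $n\ge3$. The geometric model for (a) is Simon's Bernstein theorem for equations of mean curvature type in two variables \cite{Si}. The model for Theorem \ref{counter} is the anisotropic minimal graph over $\R^4$ of Mooney and Yang \cite{MY}; see also \cite{LWWW} for the anisotropic Allen--Cahn equation in $\R^5$. Those problems are variational and quasilinear, and their solutions do not enter our construction.

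To prove Theorem \ref{main} we look at the phases $\{u=0\}$ and $\{u=1\}$ from far away. There are two main ingredients. The first is a clean ball property (Proposition \ref{clean}), which replaces the density estimates usually derived from the energy. It rests on a measure estimate for contact sets of the type used in \cite{S2}, carried out without coverings, in the spirit of \cite{M}. The second is a half-space theorem for the limiting interfaces (Proposition \ref{half}). For Theorem \ref{counter} we write down $u$ first and then fit an operator to its Hessians, a strategy familiar from \cite{NV}.

Section 2 collects some facts on sets satisfying a curvature inequality. In Section 3 we show that $c_0=c_1$ and that both phases are such sets. Section 4 contains the clean ball property, and Section 5 the half-space theorem and an improvement of flatness. The two theorems are proved in Sections 6 and 7. In view of \cite{DV}, we assume $n\ge3$.

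\section{Main tools}

\subsection{Notation}
Constants are universal if they depend only on $n,\lambda,\Lambda$. The Pucci operators are denoted by $\M^\pm$, so that $\M^-(M-N)\le F(M)-F(N)\le\M^+(M-N)$. We put $\tilde F(M):=-F(-M)$. By $(y,z)\in\R^{n-1}\times\R$ we denote orthonormal coordinates whose last axis $e_z$ need not be $e_n$. We call $z$ the height, and write $B'_r$ for balls in $\R^{n-1}$.

We use freely the Harnack inequality, the strong maximum principle and the interior $C^{1,\alpha}$ estimate from \cite{CC}. We also use the weak Harnack inequality \cite{CC}: a nonnegative viscosity supersolution $g$ of a minimal Pucci equation in $B'_{2r}$ satisfies
\begin{equation}\label{WH}
|\{g\ge t\}\cap B'_r|\le C\,|B'_r|\,\big(t^{-1}\textstyle\inf_{B'_r}g\big)^{\eps}\qquad\text{for all }t>0,
\end{equation}
with $C,\eps>0$ depending only on dimension and ellipticity.

\subsection{Mean convex sets}
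If $D=\{\varphi<0\}$ has $C^2$ boundary near $p\in\p D$, with outer normal $\nu$, its curvature matrix is
$$A_D(p):=|\nabla\varphi|^{-1}\,\Pi\,D^2\varphi\,\Pi,\qquad\Pi:=I-\nu\otimes\nu.$$
An open set $U$ is \emph{$F$-mean convex} if $F(A_D(p))\ge0$ whenever $p\in\p D\cap\p U$ and $D\subset U$ near $p$. Such a set is $\M^+$-mean convex, for which we say \emph{weakly mean convex}. We call $p$ a \emph{concave point} of $D$ if $\M^+(A_D(p))<0$. Thus $D$ cannot touch the boundary of a weakly mean convex set from inside at a concave point.

For $D=\{z<\psi(y)\}$ we have
\begin{equation}\label{graph}
A_D=-(1+|\nabla\psi|^2)^{-1/2}\,\Pi\,(D^2\psi\oplus0)\,\Pi.
\end{equation}
Let $\mathcal P_m$ be the minimal Pucci operator in $\R^{n-1}$ with constants $\lambda/(1+m^2)$ and $\Lambda$. By \eqref{graph}, points where $|\nabla\psi|\le m$ and $\mathcal P_m(D^2\psi)>0$ are concave.

Let $U\ne\R^n$ be weakly mean convex and contain $\{z<a\}$. Its \emph{envelope of slope $m$} is
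\begin{equation}\label{env}
g(y):=\min\{\bar z+m|y-\bar y|:(\bar y,\bar z)\notin U\}.
\end{equation}
This function is $m$-Lipschitz, $g\ge a$, and $\{z<g\}\subset U$. If $\psi$ touches $g$ from below at $y$, then a translate of $\{z<\psi\}$ touches $\p U$ from inside at the minimizing point $(\bar y,\bar z)$. Hence $\mathcal P_m(D^2g)\le0$ in the viscosity sense. Sets containing an upper half-space have an envelope defined symmetrically.

\begin{lem}\label{both}
Let $U_0\supset\{z<a\}$ and $U_1\supset\{z>b\}$ be weakly mean convex, with $a$ maximal and $b$ minimal. Then there are points $y_k$ with
$$\dist((y_k,a),\p U_0)+\dist((y_k,b),\p U_1)\to0.$$
\end{lem}

\begin{proof}
Let $g_0,g_1$ be the envelopes of slope $1$. Then $g_0-a$ and $b-g_1$ are supersolutions with infimum $0$, and they dominate the two distances. By \eqref{WH}, for each $t>0$ the set where one of them exceeds $t$ has density tending to $0$ in $B'_r$ as $r\to\infty$.
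\end{proof}

\subsection{Radial barriers}

\begin{lem}\label{barrier}
Let $U$ be weakly mean convex and let $\Delta$ be an open ball of $\{z=0\}$.
\begin{itemize}
\item[(i)] If $U$ contains $\{z<0\}$ near each point of $\Delta$, then $\Delta\subset U$ or $\Delta\subset\p U$.
\item[(ii)] If $U$ contains $\{z>0\}$ near each point of $\Delta$, then for some $c>0$ it contains $\{y\in\Delta,\ 0<z<c\dist(y,\p\Delta)\}$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $k$ so large that $\psi_s:=s(|y|^{-k}-r^{-k})$ satisfies $\mathcal P_1(D^2\psi_s)>0$ for $s>0$.

(i) Suppose that $0\in\Delta\cap U$ and $\overline{B'_{2r}}\subset\Delta$. For small $\delta$, the set $U$ contains $\overline{B'_{2r}}\times[-\delta,0)$ and $\overline{B'_\delta}\times[-\delta,\delta]$. Choose $s$ so that $|\psi_s|<\delta/2$ and $|\nabla\psi_s|\le1$ for $\delta\le|y|\le2r$. Over this annulus, the graph of $\psi_s-t$ lies in $U$ when $t=\delta/2$. As $t$ decreases to $0$ its boundary stays in $U$, and an interior contact is impossible. Hence $B'_r\subset U$. It follows that $\Delta\cap U$ is closed in $\Delta$.

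(ii) Let $\Delta=B'_1$ and $1/2<r<1$. The closure of $\{z>0\}\setminus U$ does not meet $\Delta$. Increase $s$ from $0$ to a small $s_0$ independent of $r$. The regions $\{1/4\le|y|\le r,\ 0\le z\le\psi_s\}$ could first meet that closure only at a concave point, so they never do. Now let $r\to1$.
\end{proof}

\section{Determining $c_0$ and the curvature of the free boundaries}

Let $E_0:=\{x_n<\phi_0\}$ and $E_1:=\{x_n>\phi_1\}$, and extend $u$ by $i$ in $E_i$. By the Hopf lemma $c_0,c_1>0$. The function $1-u(-x)$ solves \eqref{P} for $\tilde F$, with the two phases exchanged, so each statement below has a symmetric one.

\begin{lem}\label{grad}
We have $|\nabla u|\le\max\{c_0,c_1\}$.
\end{lem}

\begin{proof}
If $r=\dist(x,\p\Omega)$ is attained on $\J_0$, then the Harnack inequality and a radial barrier give $u(x)\le Cc_0r$, whence $|\nabla u(x)|\le Cc_0$, as in \cite[Lemma 4.1]{DV}. So $K:=\sup|\nabla u|$ is finite.

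Suppose $K>K'>\max\{c_0,c_1\}$. Take $x_k$ with $|\nabla u(x_k)|\to K$, and assume that $r_k=\dist(x_k,\p\Omega)$ is attained at $x_k+r_kp_k\in\J_0$. Along a subsequence $p_k\to p$, and $u_k:=u(x_k+r_k\,\cdot)/r_k$ converges to some $w\ge0$, uniformly in $\overline B_1$ and locally in $C^1(B_1)$. The derivatives of $w$ satisfy the Pucci inequalities, and one of them attains its maximum $K$ at $0$. Thus $w$ is affine. Since $w(p)=0$, we get $w\ge Kd$, where $d:=1-|x|$.

For $M$ large and then $\rho$ small, $\psi_k:=K'd+Md^2-|x-p_k|^2$ satisfies $\M^-(D^2\psi_k)>0$ in $B_1\cap B_\rho(p_k)$. For large $k$ it lies below $u_k$ on the boundary of this set, hence inside. Comparing derivatives at $p_k$ gives $c_0\ge K'$, a contradiction.
\end{proof}

The next proof uses the barriers of \cite{DV}.

\begin{prop}\label{thin}
We have $c_0=c_1$. If this value is $1$, then every point of $\overline\Omega$ is within a universal distance $C_0$ of both $E_0$ and $E_1$.
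\end{prop}

\begin{proof}
By symmetry and dilation, assume $1=c_0\ge c_1$. Let $0<\eps\le1/4$ and $g(s):=(1-\eps)s-Cs^2/R$, with $C$ a large universal constant and $R$ large depending on $\eps$. Then $g'\ge1-2\eps$ on $[0,2]$, and $g(s_1)=1$ for some $s_1\le2$. The function $v:=g((|x-x_0|-R)^+)$ on $B:=\overline B_{R+s_1}(x_0)$ satisfies $\M^+(D^2v)<0$ where it is positive.

Let $t$ be the largest number such that $u(\cdot-te_n)\ge v$ at some point of $B\setminus(E_0+te_n)$. Then $u(\cdot-te_n)\le v$ in $B$, and $B_R(x_0)\subset E_0+te_n$. The contact point is not in the open annulus. It is not on $\p B_R(x_0)$ either, since $g'(0)<c_0$. So it lies on $\p B\cap(\J_1+te_n)$, and $c_1\ge1-2\eps$. Thus $c_1=1$.

Now fix $\eps=1/4$. If $\dist(x_0,E_1)>R+2$, then $t<0$, and so $x_0\in E_0$.
\end{proof}

From now on, a \emph{solution} is a solution of \eqref{P} with $c_0=c_1=1$, for some operator with constants $\lambda,\Lambda$. Solutions are $1$-Lipschitz in $\R^n$.

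\begin{lem}\label{mc}
The set $E_0$ is $F$-mean convex, and $E_1$ is $\tilde F$-mean convex.
\end{lem}

\begin{proof}
Let $d$ be the signed distance to $\J_0$, positive in $\Omega$. Then $u\le d$ in $\Omega$, and $D^2d=A_{E_0}$ on $\J_0$. Suppose $F(A_{E_0}(p))<0$. For small $\delta,r$, the function $\psi:=(1-\delta r)d+\delta|x-p|^2$ is a strict supersolution in $\Omega\cap B_r(p)$ and lies above $u$ on the boundary of this set. Hence $\psi\ge u$ there, which contradicts $|\nabla u(p)|=1$.
\end{proof}

\begin{lem}\label{layer}
Let $u_k$ be solutions, each composed with a rigid motion, and let $u_k\to w$ locally uniformly. Assume that $\dist(0,\J_0^k)\to0$ and that each compact subset of $\{z<0\}$ lies in $E_0^k$ for large $k$. Then $w=z$ for $0\le z\le1$.
\end{lem}

\begin{proof}
We have $w\le z^+$. If the claim fails, the strong maximum principle gives $w<z$ for $0<z<1$. Let $M:=n\Lambda/\lambda$ and
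$$Q:=\{|y|^2\le M,\ |z|\le1/2\},\qquad\psi:=(1-\delta)z+\delta(|y|^2-Mz^2),$$
with $\delta>0$ small. On $Q\setminus E_0^k$ we have $z\ge-o(1)$, $u_k<1$ and $|\nabla\psi|<1$. The maximum of $u_k-\psi$ on this set is at least $-o(1)$, while $u_k-\psi\le-c<0$ on $\p Q\setminus E_0^k$. The maximum is not attained in $\Omega_k$, because $\M^+(D^2\psi)<0$. It is not attained on $\J_0^k$, because $|\nabla\psi|<1$. This is a contradiction.
\end{proof}

\section{Measure estimates and clean balls}

Let $T(x):=x_n-\phi_0(x')$ and $\nu:=\nabla T/|\nabla T|$. The level sets of $T$ are translates of $\J_0$. Define
$$\tau(x):=\sup\{\rho>0:T\le T(x)\text{ in }B_\rho(x-\rho\nu(x))\},\qquad\Phi_\rho(x):=x-\rho\nu(x).$$
If $x$ maximizes $T$ over $\overline B_\rho(\xi)$, then $\tau(x)\ge\rho$ and $\Phi_\rho(x)=\xi$. The principal curvatures of the level set through $x$ satisfy $\kappa_i\le1/\tau(x)$, so $|\kappa_i|\le C/\tau(x)$ by Lemma \ref{mc}. Therefore
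\begin{equation}\label{jac}
0\le\det D\Phi_\rho=\prod_i(1-\rho\kappa_i)\le1+C\rho/\tau\qquad\text{on }\{\tau\ge\rho\}.
\end{equation}

\begin{lem}\label{measure}
If $x_0\notin E_0$, then $|B_R(x_0)\setminus\overline{E_0}|\ge cR^n$. Moreover, for any ball $B_R$ and $0<\rho<R$,
$$|\{\tau<\rho\}\cap B_R|\le CR^n/\log(R/\rho).$$
\end{lem}

\begin{proof}
For $\xi\in B_{R/2}(x_0)$, the maximum points of $T$ on $\overline B_{R/2}(\xi)$ lie in $B_R(x_0)\cap\{T>0\}$. The first claim follows from \eqref{jac} and the area formula.

Similarly, $\Phi_\rho(\{\tau\ge\rho\}\cap B_{R+\rho})\supset B_R$. Since the leading term in \eqref{jac} is exactly $1$, we get
$$|\{\tau<\rho\}\cap B_R|\le C\int_{\{\tau\ge\rho\}\cap B_R}\frac\rho\tau\,dx+C\rho R^{n-1}.$$
The integral of the right side over $(0,R)$ against $d\rho/\rho$ is at most $CR^n$. The left side is nondecreasing in $\rho$, and the second claim follows.
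\end{proof}

\begin{prop}\label{clean}
There are universal $c,C$ such that, for $x\in\overline\Omega$ and $R\ge C$, each of $E_0\cap B_R(x)$ and $E_1\cap B_R(x)$ contains a ball of radius $cR$.
\end{prop}

\begin{proof}
Otherwise, up to symmetry, there are solutions $u_k$ with $0\in\overline\Omega_k$ and radii $R_k\ge k^2$ such that $E_1^k\cap B_{2R_k}$ contains no ball of radius $\rho_k:=R_k/k$. Call a point \emph{good} if $\tau\ge\rho_k$ there, and the same holds with $\phi_1(x')-x_n$ in place of $T$. By assumption, for large $k$,
\begin{equation}\label{nogood}
E_1^k\cap B_{3R_k/2}\text{ contains no good point.}
\end{equation}

Let $M:=2C_0+4$. By Lemma \ref{measure} and Fubini's theorem, there are good points $x_k\in B_{R_k}$ with $T(x_k)>0$ such that the non-good part of $B_{M+1}(x_k)$ has measure $o(1)$. Use coordinates with origin $x_k$ and $e_z=\nu(x_k)$. Then every point of $B_{M+1}$ is a limit of good points.

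Consider good points $p_k\to p$ with $\nu(p_k)\to\bar\nu$. Since $\rho_k\to\infty$, Lemma \ref{layer} applies to the translate of $u_k$ along $e_n$ whose lower free boundary passes through $p_k$. Thus, on compact sets and for large $k$,
\begin{equation}\label{slabs}
\begin{aligned}
T&\le T(p_k)&&\text{in }\{(x-p)\cdot\bar\nu<0\},\\
T&>T(p_k)&&\text{in }\{0<(x-p)\cdot\bar\nu<1\}.
\end{aligned}
\end{equation}
Suppose $\bar\nu=e_z$, and take good points $p'_k\to p+e_z/2$, with normals converging along a subsequence. By \eqref{slabs}, $T(p'_k)>T(p_k)$. So the slab associated with $p'_k$ is disjoint from the half-space associated with $p_k$. This forces $\nu(p'_k)\to e_z$.

Starting from the origin and repeating this step, we find that $T>0$ on compact subsets of $\{0<z<M\}$ for large $k$. By Proposition \ref{thin}, the unit ball centered at $Me_z/2$ then lies in $E_1^k$. It contains good points, contradicting \eqref{nogood}.
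\end{proof}

\section{Level set analysis at large scales}

\subsection{Limit pairs and sliding}
We represent a pair of disjoint open sets $(U_0,U_1)$ by the function $\dist(\cdot,U_1^c)-\dist(\cdot,U_0^c)$. Convergence of pairs means locally uniform convergence of these functions. Take solutions $u_k$ for operators $F_k$, and maps $S_kx=O_k(x-x_k)/R_k$ with $O_k$ orthogonal and $R_k\to\infty$. A limit $(U_0,U_1)$ of $(S_kE_0^k,S_kE_1^k)$ is called a \emph{limit pair}. Its \emph{interface} is the nonempty set $\Sigma:=\R^n\setminus(U_0\cup U_1)$. The pair is \emph{flat} if $\Sigma$ is a hyperplane.

The class of limit pairs is invariant under similarities and under exchange of the phases. By a diagonal argument, a sequence of limit pairs whose interfaces meet a fixed ball has a subsequence converging to a limit pair. We pass to subsequences without further mention. Every limit pair has the following properties.
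\begin{itemize}
\item[(L1)] For $x\in\Sigma$ and $r>0$, each $U_i\cap B_r(x)$ contains a ball of radius $cr$. In particular $\Sigma=\p U_0=\p U_1$ and $|\Sigma|=0$.
\item[(L2)] $U_0$ is $G$-mean convex and $U_1$ is $\tilde G$-mean convex, where $G(M)$ is the limit of $G_k(M):=R_kF_k(O_k^TMO_k/R_k)$.
\item[(L3)] For some unit vector $e$, we have $U_1+te\subset U_1$ for all $t\ge0$.
\end{itemize}
Indeed, (L1) comes from Proposition \ref{clean}, (L2) from Lemma \ref{mc} and the stability of strict contacts, and (L3) holds with $e=\lim O_ke_n$.

\begin{lem}\label{slide}
Let $(U_0,U_1)$ be a limit pair and $D$ a bounded open set with $D\not\subset U_0$. Then there is a limit pair $(U'_0,U'_1)$ such that $U_0\cup D\subset U'_0$ and $\p D$ meets $\p U'_0$. The contact points lie outside $U_0$ and are not concave points of $D$.
\end{lem}

\begin{proof}
Let $t_k$ be the least number with $D\subset S_k(E_0^k+t_ke_n)$. Since $D$ meets $U_1$, we have $t_k>0$ for large $k$. Take the limit of the translated solutions.
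\end{proof}

\subsection{A half-space theorem}

\begin{prop}\label{half}
If a limit pair satisfies $\{z<0\}\subset U_0$ and $0\in\Sigma$, then it is flat.
\end{prop}

\begin{proof}
Let $\mathcal H$ be the class of such pairs. By Lemma \ref{barrier}(i) they satisfy $\{z=0\}\subset\Sigma$. So $\mathcal H$ is compact, and invariant under dilations and under translations in $y$. Set
$$K:=\overline{U_0}\cap\{z>0\},\qquad K_0:=\overline K\cap\{z=0\}.$$
We must show that $K$ is empty.

\smallskip
\emph{Step 1. No $(n-2)$-plane $\Theta\subset\{z=0\}$ lies within bounded distance of $K\cap\{z\ge1\}$.}

Suppose $\Theta$ does. By (L1), within bounded distance of each point of $\Theta$ there is a ball of fixed radius in $U_0$ whose center has height at least $1/2$. After shrinking the radius, we may take these heights in a finite set. Color the points of $\Theta$ accordingly.

There are a color $s$, a number $\ell$, and $(n-2)$-dimensional balls $\Delta_k\subset\Theta$ with radii tending to infinity, all of whose points are within $\ell$ of the color $s$. This is Brown's lemma \cite{B}. It follows by induction on the number of colors: if one color fails, then arbitrarily large balls are covered by the remaining ones.

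Apply Lemma \ref{slide} to the walls $\{\dist(y,\Delta_k)<1,\ -1<z<s\}$. Translate in $y$ to bring a contact point onto the $z$-axis, and let $k\to\infty$. The translated $\Delta_k$ converge to a set $\Delta$ containing half of an $(n-2)$-plane. We obtain a limit pair such that:
\begin{itemize}
\item $U'_0$ contains $\{z<0\}$ and $\{\dist(y,\Delta)<1,\ z<s\}$;
\item $U'_0$ contains a ball centered at height $s$;
\item $\p U'_0$ has a point of height at most $s$.
\end{itemize}

Let $g$ be the minimum of $s$ and the envelope of $U'_0$ of slope $s$, and let $a:=\inf g$. Then $g$ is a supersolution, and $g=s$ on $\Delta$. For large $r$, choose a ball $B'_{2r}(y_r)$ with $|y_r|\le Cr$ which is bisected by $\Delta$. Replacing $g$ by $s$ on either half of this ball leaves a supersolution. So \eqref{WH} gives $g-a\ge c(s-a)$ in $B'_r(y_r)$. A second application gives $g-a\ge c'(s-a)$ in $B'_r(0)$, with $c'$ independent of $r$. Letting $r\to\infty$ we get $a=s$.

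Thus $U'_0\supset\{z<s\}$, and $\p U'_0$ meets $\{z=s\}$. By Lemma \ref{barrier}(i) it contains this hyperplane, which contradicts the second item above.

\smallskip
\emph{Step 2. For $q\in\overline K$ and $r>0$, the set $K\cap B_r(q)$ has a point of height at least $cr$, with $c$ universal.}

There is $M$ such that, whenever $q\in K$ has height $h$, the set $K\cap B_{Mh}(q)$ has a point of height at least $(1+1/M)h$. Otherwise compactness gives a pair in $\mathcal H$ with $e_z\in K$ and $\{z>1\}\subset U_1$. Then $\{z=1\}\subset K$ by Lemma \ref{barrier}(i), contradicting Step 1.

Iterating from a point $q_0\in K$ close to $q$, we find $q_j\in K$ with heights $h_j\to\infty$ and $|q_j-q_0|\le M(M+1)h_{j-1}$. The first $q_j$ with $h_j\ge r/(2M(M+1))$ is the required point.

\smallskip
\emph{Step 3. Conclusion.}
By Steps 1 and 2, $K_0$ never contains an $(n-2)$-plane. By Step 2, the condition $0\in K_0$ is preserved under limits in $\mathcal H$. Also by Step 2, it holds for a blow-down of any pair with $K\ne\emptyset$.

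Suppose then that $K_0\ne\emptyset$ for some pair. There is a ball in $\{z=0\}\setminus K_0$ whose boundary touches $K_0$, say at $0$ with inner normal $e_1$. Apply Lemma \ref{barrier}(ii) to $U_1$ and blow up at $0$. We obtain a pair in $\mathcal H$ with $0\in K_0$ and
$$U_1\supset\{0<\arg(y_1+iz)<\beta\}$$
for some $\beta>0$. By compactness, choose such a pair with $\beta$ maximal. Since $K\ne\emptyset$, we have $\beta<\pi$.

By Lemma \ref{barrier}(i), the open face $\{\arg(y_1+iz)=\beta\}$ lies in $\Sigma$ or in $U_1$. In the first case $K_0$ contains the $(n-2)$-plane $\{y_1=z=0\}$, which is impossible. In the second case, apply Lemma \ref{barrier}(ii) to a ball of this face having $0$ on its boundary, and blow up again. This increases $\beta$, a contradiction.
\end{proof}

\begin{cor}\label{slab}
If a limit pair satisfies $\{z<-1\}\subset U_0$ and $\{z>1\}\subset U_1$, then $\Sigma=\{z=a\}$ for some $a$.
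\end{cor}

\begin{proof}
Take $a,b,y_k$ as in Lemma \ref{both}. The limit of the translates by $(-y_k,0)$ has both $(0,a)$ and $(0,b)$ in its interface. Proposition \ref{half} gives $a=b$.
\end{proof}

\subsection{Improvement of flatness}
A pair $(U_0,U_1)$ is \emph{$\eps$-flat in $B_r(x)$} if, in suitable coordinates centered at $x$,
$$B_r\cap\{z<-\eps r\}\subset U_0,\qquad B_r\cap\{z>\eps r\}\subset U_1.$$
For a solution, this refers to the pair $(E_0,E_1)$.

\begin{prop}\label{improve}
There are universal $\eps_0,\gamma,C>0$ such that a solution which is $\eps_0$-flat in $B_r(x)$, with $x\in\overline\Omega$, is $C((s/r)^\gamma+1/s)$-flat in $B_s(x)$ for all $s\le r$.
\end{prop}

\begin{proof}
By iteration, it suffices to find universal $\eta,\eps_0,H$ such that $\eps$-flatness in $B_r(x)$, with $H/r\le\eps\le\eps_0$, implies $\eps/2$-flatness in $B_{\eta r}(x)$.

Consider a sequence with $\eps_k\to0$ and $R_k:=\eps_kr_k\to\infty$. Rescale by $1/R_k$, and put $L_k:=1/\eps_k$. In $B_{L_k}$ the set $\overline\Omega_k$ now lies in $\{|z|\le1\}$. Let $g_0^k,g_1^k$ be the envelopes of slope $1$ of the two phases, formed with points of $B_{L_k}$ only. In $B'_{3L_k/4}$ the functions $g_0^k$ and $-g_1^k$ are supersolutions, $-1\le g_0^k\le g_1^k\le1$, and $\overline\Omega_k$ lies between the two graphs. Corollary \ref{slab}, applied to limits of arbitrary translates in $y$, shows that $g_1^k-g_0^k\to0$ uniformly there.

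On a ball $B'_\ell(y)\subset B'_{3L_k/4}$, let $\omega(\ell):=\sup g_1^k-\inf g_0^k$. The nonnegative supersolutions $g_0^k-\inf g_0^k$ and $\sup g_1^k-g_1^k$ have sum $\omega(\ell)-o(1)$. So \eqref{WH} gives
$$\omega(\ell/2)\le(1-c)\,\omega(\ell)+o(1).$$
Hence both $g_i^k(L_ky)$ converge uniformly in $B'_{1/2}$ to one continuous function $g$, with $|g|\le1$ and $g(0)=0$.

As observed after \eqref{env}, a test function for an envelope yields a test domain for the phase. The test functions $\psi(y/L_k)$ have gradients tending to $0$. By Lemma \ref{mc} and \eqref{graph}, $g$ is therefore a viscosity solution of the uniformly elliptic equation $\bar G(D^2g)=0$, where
$$\bar G(M):=-\lim L_k^2\,G_k\big(-L_k^{-2}(M\oplus0)\big).$$
The $C^{1,\alpha}$ estimate gives $|g(y)-\nabla g(0)\cdot y|\le\eta/4$ in $B'_\eta$, for a universal $\eta$. For large $k$ this is the desired flatness.
\end{proof}

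Passing to the limit, a limit pair that is $\eps_0/2$-flat in $B_r(x)$, with $x\in\Sigma$, is $C(s/r)^\gamma$-flat in $B_s(\bar x)$ for all $\bar x\in\Sigma\cap B_{cr}(x)$ and $s\le r/2$. Consequently $\Sigma\cap B_{c'r}(x)$ is a $C^{1,\gamma}$ graph separating the phases, with universal scale invariant bounds. We call such a point $x$ \emph{regular}, and write $\nu(x)$ for the normal pointing into $U_1$.

\begin{cor}\label{reg}
A point of $\Sigma$ is regular if one phase of a blow-up there contains a half-space. In particular, this holds if the point is touched by a ball contained in one phase. If a phase of a limit pair contains a half-space, then the pair is flat.
\end{cor}

\begin{proof}
If a phase contains a half-space, the blow-downs are flat by Proposition \ref{half}. Letting $r\to\infty$ above, the pair itself is flat. The first claim follows by applying this to the blow-up.
\end{proof}

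\begin{prop}\label{linear}
If a solution is $\eps_0$-flat in $B_R(x)$ for some $x\in\overline\Omega$ and arbitrarily large $R$, then it is linear in $\Omega$.
\end{prop}

\begin{proof}
By Proposition \ref{improve}, $u$ is $C/s$-flat in every $B_s(x)$. So in suitable coordinates $E_0\supset\{z<a\}$ and $E_1\supset\{z>b\}$, with $a$ maximal and $b$ minimal. Since every line in direction $e_n$ passes from $E_0$ to $E_1$, we have $e_z\cdot e_n>0$. By Lemmas \ref{both} and \ref{layer}, some translates $u_k$ in $y$ converge to a function $w$ with
$$w=z-a\ \text{ for }a\le z\le a+1,\qquad w=z-b+1\ \text{ for }b-1\le z\le b.$$
Suppose $b>a+1$. A small ball $B$ centered on $\{z=b-1\}$ has a translate $B-te_n$, $t\ge0$, compactly contained in $\{a<z<a+1\}$. As $\{u_k>0\}$ is an epigraph, $0<u_k<1$ in $B$ for large $k$. The Harnack inequality then gives $w\equiv0$ in $B$, which is false. Hence $b\le a+1$. Since $u$ is $1$-Lipschitz, it follows that $b=a+1$ and $u=z-a$ in $\Omega$.
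\end{proof}

\section{Convexity arguments in $\R^3$ and proof of Theorem \ref{main}}

We first show that all limit pairs in $\R^3$ are flat.

\begin{lem}\label{smp}
Let $n=3$. Near a regular point $p$, the surface $\Sigma$ is $C^2$ and $G(A_{U_0})=0$. If $\nu\cdot e\ge0$ near $p$ and $\nu(p)\cdot e=0$, then $\nu\cdot e\equiv0$ near $p$.
\end{lem}

\begin{proof}
Write $\Sigma$ as the graph of $g\in C^{1,\gamma}$ over its tangent plane at $p$. By (L2) and \eqref{graph}, $g$ is a viscosity solution of a uniformly elliptic equation $H(D^2g,\nabla g)=0$, where $H(0,\xi)=0$ and $|H(M,\xi)-H(M,\xi')|\le C|M||\xi-\xi'|$. Regard $\nabla g(y)$ as a H\"older continuous coefficient. In two variables, uniformly elliptic equations depending only on the Hessian have interior $C^{2,\alpha}$ estimates, by Nirenberg's theorem (see \cite[Chapter 4]{FR}). So Caffarelli's perturbation theorem \cite[Theorem 8.1]{CC} gives $g\in C^{2}$.

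The difference quotients of $g$ now solve linear uniformly elliptic equations with bounded drift. Hence $\p_eg$ satisfies the corresponding extremal inequalities, and the strong maximum principle gives the last claim.
\end{proof}

\begin{lem}\label{cyl}
A limit pair in $\R^3$ of the form $U_i=V_i\times\R$ is flat.
\end{lem}

\begin{proof}
A connected open planar set which is not convex has a boundary point near which it contains the exterior of a disc through that point. This would give a concave contact. So every component $V$ of $V_0$ or $V_1$ is convex. If $\p V$ has a unique supporting line at $q$, then $q$ is regular by Corollary \ref{reg}. In that case $\p V$ is straight near $q$, since $G$ does not vanish on matrices of rank one.

\smallskip
\emph{No component is a strip, or a sector of opening less than a universal constant.}
Let $L$ be large and universal. If $V\subset V_1$ were such a component, then after a similarity $0\in V$, and the part of $\overline V$ in $\{|x_1|\le L+2\}$ would lie in $\{|x_2|<1\}$ and contain no corner. For small $\delta$ let
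$$D:=\{\dist((x_1,x_2),V)<\delta,\ |x_2|<1,\ |(x_1,x_3)|<L+x_2^2\}.$$
The relevant points of $\p V$ are regular, so they have $V_0$ on their other side. Hence, near each point of $\p D\setminus U_0$, the boundary $\p D$ coincides with the surface $|(x_1,x_3)|=L+x_2^2$. One principal curvature there is at most $1/L$ and the other is at most $-2/5^{3/2}$. So all these points are concave, contradicting Lemma \ref{slide}.

\smallskip
\emph{No component has a corner.}
Otherwise, blowing up at the corner gives a non-flat pair having a sector as a component. An open edge of this sector is regular, so it borders a convex component of the other phase. A further blow-up turns that component into a sector as well. The openings are bounded below, and they are less than $\pi$ by Corollary \ref{reg}. After finitely many steps, the plane is divided into sectors of opening less than $\pi$, belonging alternately to $V_0$ and $V_1$.

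In polar coordinates choose $N=rk(\theta)$, with $k$ smooth and positive, such that $k''+k<0$ on the closed sectors of $V_1$. On a sector with bisector $\theta_j$ one can take $k=\cos((1+\eps)(\theta-\theta_j))$. Let
$$\varphi:=N^{1+\delta}+\delta(x_3^2-1),\qquad D:=\{\varphi<0\}.$$
We have $D^2N=r^{-1}(k''+k)\,e_\theta\otimes e_\theta$. On $\p D$, away from the axis, $N\le1$. Also $|\Pi e_\theta|\ge c$, because the tangent plane contains the tangent to a level curve of $N$. So at the points of $\p D\setminus U_0$ off the axis,
$$|\nabla\varphi|\,\M^+(A_D)\le(-c+C\delta)N^{\delta-1}<0$$
for small $\delta$. The contact point given by Lemma \ref{slide} must then be $\pm e_3$, where $\p D$ is $C^1$ with normal $\pm e_3$. A blow-up of $U'_0$ at this point contains both $\{\pm x_3<0\}$ and $V_0\times\R$. This contradicts Proposition \ref{half}.

\smallskip
Every component is therefore a half-plane.
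\end{proof}

\begin{prop}\label{three}
Every limit pair in $\R^3$ is flat.
\end{prop}

\begin{proof}
Suppose $(U_0,U_1)$ is not flat. Let $\mathcal C$ be the set of unit vectors $e$ with $\nu\cdot e\ge0$ at all regular points. It is a closed proper subset of the sphere, and it is nonempty by (L3). Conversely, (L3) holds for each $e\in\mathcal C$. Indeed, nearest points of $\Sigma$ to points of $U_0$ are regular, so $\p_e\dist(\cdot,U_1)\le0$ almost everywhere.

Take $e\in\p\mathcal C$. There are regular points $p_k$ with $\nu(p_k)\cdot e\to0$. Since the pair is not flat, we can choose $r_k$ so that it is $\eps_0/2$-flat in $B_{r_k}(p_k)$ but not in $B_{2r_k}(p_k)$. Rescale $B_{r_k}(p_k)$ to $B_1$ and pass to the limit. The new pair, still called $(U_0,U_1)$, is not flat and satisfies (L3) for $e$. The origin is a regular point, and $\nu(0)\cdot e=0$ by the uniform $C^{1,\gamma}$ bounds.

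We claim that $te\in\Sigma$ for all $t\ge0$. By Lemma \ref{smp}, some ball $B\subset U_1$ touches $\Sigma$ at $0$. If $te\in\Sigma$ with $t\ge0$, then $B+te\subset U_1$ touches $\Sigma$ there. So $te$ is regular and $\nu(te)\cdot e=0$. By Lemma \ref{smp}, nearby points of the line belong to $\Sigma$. As $\Sigma$ is closed, the claim follows.

The translates $(U_0-te,U_1-te)$ thus converge monotonically, as $t\to+\infty$, to a limit pair invariant in the direction $e$. It is flat by Lemma \ref{cyl}. Hence $U_1$ lies in a half-space, and $U_0$ contains one. By Corollary \ref{reg} the pair is flat, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The equality $c_0=c_1$ is in Proposition \ref{thin}. In case (a), the blow-downs of $(E_0,E_1)$ are flat by Proposition \ref{three}. In case (b), $\overline\Omega$ lies in a half-space by Proposition \ref{thin}, so they are flat by Proposition \ref{half}. In both cases we conclude by Proposition \ref{linear}.

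Suppose (c) fails for every $\delta=1/k$. By Proposition \ref{linear}, the corresponding solution $u_k$ is not $\eps_0$-flat in any sufficiently large ball about a fixed $x_k\in\overline\Omega_k$. Choosing $R_k$ large enough, we obtain a non-flat limit pair with $G=a\tr$. For the rescaled solutions and fixed $\rho$, we then have $\sum\kappa_i\ge-o(1)$ on $\{\tau\ge\rho\}$. So \eqref{jac} improves to $\det D\Phi_\rho\le1+o(1)$.

Let $S$ be a bounded smooth open set, $S^\rho:=\{\xi:\overline B_\rho(\xi)\subset S\}$, and $O:=S\cap U_0$. If $\xi\in S^\rho$ and $B_\rho(\xi)$ meets $U_1$, then for large $k$ the maximum points of $T$ on $\overline B_\rho(\xi)$ lie in $S\setminus S_kE_0^k$. By the area formula and Fatou's lemma, these $\xi$ have measure at most $|S|-|O|$. All other $\xi\in S^\rho$ satisfy $B_\rho(\xi)\subset O$. Hence
$$|\{0<\dist(\cdot,O^c)<\rho\}|\le|S\setminus S^\rho|.$$
The left side is $\rho$ times the total variation of $\min\{\dist(\cdot,O^c)/\rho,1\}$. Letting $\rho\to0$ gives $\Per(S\cap U_0)\le\Per(S)$. By approximation this holds for all bounded $S$ of finite perimeter, so $U_0$ minimizes perimeter among compactly supported enlargements. The same is true of $U_1$. Since $|\Sigma|=0$, the set $U_0$ is a perimeter minimizer.

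We recall that minimizers in $\R^n$ are half-spaces for $n\le7$, and have only isolated singularities for $n=8$; see \cite{G}. For $n=8$, consider a tangent cone at infinity. On its smooth connected link, $\nu\cdot e\ge0$ by (L3), and $\Delta(\nu\cdot e)+|A|^2\,\nu\cdot e=0$. So either $A\equiv0$, or $\nu\cdot e\equiv0$ and the cone is a cylinder. In both cases the cone is flat, and hence so is $U_0$. This contradiction proves (c).
\end{proof}

\section{An explicit solution and proof of Theorem \ref{counter}}

It suffices to treat $n=5$: in higher dimensions we add variables on which $u$ does not depend, and add their Laplacian to $F$. In this section points are written $X=(x,y,z)\in\R^2\times\R^2\times\R$. We choose $\alpha>0$ small, and then $L$ large. Constants $c,C$ are absolute, while $c_\alpha,C_\alpha$ depend on $\alpha$ but not on $L$.

\subsection{The middle surface}
Let $p:=(|x|^2-2|y|^2)/2$ and $q:=(|x|^2+4|y|^2)/2$. Define $\zeta=\zeta(q)$ by
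$$\zeta'=-4\alpha\zeta/R^2,\qquad\zeta(0)=L,\qquad R^2:=2q+\zeta^2.$$
Since $R$ is increasing in $q$, the solution exists and is positive for all $q\ge0$, and $R\ge L$. Let $\Gamma$ be the entire graph $z=p/\zeta-\zeta/4$. Its upward normal is $\nu=W/|W|$, where
$$W=\big(-(1+\alpha\vartheta)x,\ (2-4\alpha\vartheta)y,\ \zeta\big),\qquad\vartheta:=(4p+\zeta^2)/R^2.$$

Put $P:=(x,y,\zeta)$. When a point moves on $\Gamma$ with velocity $V$, the point $P$ moves with velocity
$$\big(V_x,\ V_y,\ -4\alpha\zeta R^{-2}(x\cdot V_x+4y\cdot V_y)\big).$$
Thus $\nabla_\Gamma$ takes smooth homogeneous functions of $P\in\R^5\setminus\{0\}$ to smooth homogeneous functions of one degree less. In particular, the curvature matrix $A=\nabla_\Gamma\nu$ is homogeneous of degree $-1$ in $P$, smooth in $(P,\alpha)$, and independent of $L$. Its eigenvalues in the directions of rotation of $x$ and of $y$ are
\begin{equation}\label{kappa}
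\kappa_1=-(1+\alpha\vartheta)/|W|,\qquad\kappa_2=(2-4\alpha\vartheta)/|W|.
\end{equation}
For $\alpha=0$ we have $|W|=R$ and $A=R^{-1}\Pi B\Pi$, where $B:=\operatorname{diag}(-1,-1,2,2,0)$.

All these formulas, and those below, are equivariant under $O(2)\times O(2)\times O(1)$. We use Whitney's theorem on even functions \cite{W} in the following form: smooth invariant functions of $P$ are smooth functions of $|x|^2,|y|^2,\zeta^2$.

\subsection{The function $u$}
We use normal coordinates $X=Y+d\,\nu(Y)$, with $Y\in\Gamma$ and $|d|\le1$. Let $\cS^m$ denote any equivariant quantity $R^{-m}S(P/R,1/R,d)$, where $S$ is independent of $L$ and smooth for $0\le1/R\le c_\alpha$. For $w\in\cS^m$,
\begin{equation}\label{diff}
\nabla w=w_d\,\nu+(I+dA)^{-1}\nabla_\Gamma w=w_d\,\nu+\cS^{m+1}.
\end{equation}
Define
$$\mu:=\frac1{\alpha R^2},\qquad h:=\frac12+\frac\mu{24},\qquad\Omega:=\{|d|<h(Y)\}.$$

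Let us check that $\Omega$ lies between two graphs. For $|t|\le1$, the immersed hypersurface $\{d=th\}$ has normal $\nu-t(I+thA)^{-1}\nabla_\Gamma h=\nu+\cS^3$. Its last component is odd in $\zeta$. So it equals $\zeta|W|^{-1}(1+\cS^3)$, which is positive for large $L$. The projection of the hypersurface to $\R^4$ is then a local diffeomorphism. It is also proper, because $|X-Y|\le1$, so it is a diffeomorphism. These hypersurfaces are therefore entire smooth graphs. They increase strictly with $t$, since their velocity $h\nu$ has positive normal component. Hence the coordinates are global on $\overline\Omega$, and $\Omega$ has the required form.

Let $u$ be the polynomial of degree at most three in $d$, with coefficients depending on $Y$, such that
$$u=\tfrac12\pm\tfrac12,\qquad u_d=\big(1+|(I\pm hA)^{-1}\nabla_\Gamma h|^2\big)^{-1/2}\qquad\text{at }d=\pm h.$$
On the boundary $\nabla u=u_d\nabla(d\mp h)$, so $|\nabla u|=1$ there. The polynomial $\frac12+d+\mu(d^3/6-d/8)$ satisfies the same four conditions up to errors in $\cS^4$, so it differs from $u$ by $\cS^4$. In particular $u_d>0$, and $0<u<1$ in $\Omega$. With $\beta:=\mu d$, formula \eqref{diff} gives
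\begin{equation}\label{hess}
D^2u=M_\alpha+\cS^3,\qquad M_\alpha:=A+\beta(\nu\otimes\nu-\alpha R^2A^2).
\end{equation}
Thus $u$ is not linear, and $D^2u\to0$ at infinity. It remains to find $F$.

\subsection{An approximate equation}
We use the variables
$$\omega:=R^{-2}(|x|^2,4|y|^2,\zeta^2),\qquad\sigma:=\omega/R,\qquad\xi:=(\sigma,\beta),$$
so that $\sum\omega_i=1$ and $\kappa:=\sum\sigma_i=1/R$. We treat $\beta$ as an independent variable, and let $\xi$ range in the convex cone
$$\mathcal K:=\{\sigma_i\ge0,\ |\beta|\le\beta_0\kappa\}.$$
Here $\beta_0\le1/2$ is an absolute constant, fixed in Lemma \ref{inv}. For large $L$ we have $\xi(X)\in\mathcal K$ for all $X\in\Omega$.

If $R\le R'$, then $|\omega-\omega'|\le CR'|\xi-\xi'|$ and $|d-d'|\le CR'^2|\xi-\xi'|$. It follows that each scalar $w\in\cS^3$ satisfies
\begin{equation}\label{rem}
|w(X)-w(X')|\le C_\alpha L^{-1}|\xi(X)-\xi(X')|\qquad\text{for }X,X'\in\Omega.
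\end{equation}

Let $k_1(M)$ be the smallest eigenvalue of the $x$-block of $M$, and $k_2(M)$ the largest eigenvalue of its $y$-block. Define
$$F_0(M):=2k_1+k_2+6\alpha(\tr M-k_1-k_2).$$
Since $k_1,k_2$ are monotone,
\begin{equation}\label{ell}
6\alpha\tr N\le F_0(M+N)-F_0(M)\le3\tr N\qquad\text{for }N\ge0.
\end{equation}

Put $(b_1,b_2,b_3):=(-1,2,0)$, $b:=\sum b_i\omega_i=1-\vartheta$, and $m:=\sum b_i^2\omega_i$. For $\alpha=0$, the three block components $\nu_i$ of $\nu$ satisfy $|\nu_i|^2=\omega_i$, and the diagonal blocks of $M_0$ are
\begin{equation}\label{blocks}
\kappa b_iI+\big(\kappa(b-2b_i)+\beta\big)\,\nu_i\otimes\nu_i.
\end{equation}
The coefficient of $\nu_i\otimes\nu_i$ is at least $\kappa/2$ for $i=1$, and at most $-\kappa$ for $i=2$. By equivariance, the first two blocks of $M_\alpha$ and of $D^2u$ are also combinations of $I$ and $\nu_i\otimes\nu_i$ with smooth invariant coefficients. The signs persist for small $\alpha$ and large $L$. So for these matrices $k_1,k_2$ are the eigenvalues in the directions of rotation, and
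$$k_i(M_\alpha)=\kappa_i-\alpha\beta R^2\kappa_i^2,\qquad k_i(D^2u)=k_i(M_\alpha)+\cS^3.$$
By \eqref{kappa} and \eqref{blocks}, at $M=M_\alpha$ we have
$$2k_1+k_2=-6\alpha(\kappa\vartheta+\beta)+O(\alpha^2\kappa),\qquad\tr M-k_1-k_2=\kappa\vartheta+\beta+O(\alpha\kappa).$$
Hence $\alpha^{-2}F_0(M_\alpha)$ is smooth in $(\xi,\alpha)$ for $\xi\ne0$, and homogeneous of degree one in $\xi$. Together with \eqref{rem}, this gives, for large $L$,
\begin{equation}\label{error}
|F_0(D^2u(X))-F_0(D^2u(X'))|\le C\alpha^2|\xi(X)-\xi(X')|.
\end{equation}

\subsection{The exact equation}
Next we recover $\xi$ from the Hessian. Let $t_1,t_2,t_3$ be the traces of the diagonal blocks of $M$, and let $|M|$ be its Frobenius norm. The map
$$\mathcal I(M):=\big(k_2,\ t_1,\ t_2,\ t_3,\ |M|,\ |Me_5|^2/|M|\big)$$
is invariant, Lipschitz, and homogeneous of degree one. Write $\mathcal I_\alpha(\xi):=\mathcal I(M_\alpha)$.

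\begin{lem}\label{inv}
If $\beta_0$ is small, then $|\mathcal I_0(\xi)-\mathcal I_0(\xi')|\ge c|\xi-\xi'|$ on $\mathcal K$.
\end{lem}

\begin{proof}
By homogeneity and compactness, it suffices to show that $\mathcal I_0$ is injective on $\mathcal K\cap\{\beta=0\}$, and that its full differential is injective where $\beta=0$ and $\kappa=1$. For $M=M_0$ we compute
\begin{gather*}
k_2=2\kappa,\qquad t_i=\kappa\big(2b_i+(b-2b_i)\omega_i\big)+\beta\omega_i,\qquad\tr M=\kappa(2-b)+\beta,\\
|M|^2=\kappa^2(10-2m+b^2)+\beta^2,\qquad|Me_5|^2=\omega_3\big(\kappa^2(m-b^2)+\beta^2\big).
\end{gather*}
When $\beta=0$ these determine $\kappa$, and then $b=-\omega_1+2\omega_2$ and $m=\omega_1+4\omega_2$ if $\kappa>0$. So they determine $\xi$.

Let $(\dot\kappa,\dot\omega,\dot\beta)$, with $\sum\dot\omega_i=0$, be in the kernel of the differential. From $k_2$, $\tr M$ and $|M|$ we get $\dot\kappa=0$, $\dot b=\dot\beta$ and $\dot m=b\dot\beta$. The equations $\dot t_i=0$ become
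\begin{equation}\label{kernel}
(b-2b_i)\dot\omega_i+2\dot\beta\omega_i=0.
\end{equation}
Multiplying by $b_i$ and summing gives $b\dot\beta=0$.

Suppose $\dot\beta\ne0$. Then $b=0$, and \eqref{kernel} with $i=3$ gives $\omega_3=0$. So $\omega=(2/3,1/3,0)$ and $m=2$. The other two equations give $\dot\omega=(-2/3,1/6,1/2)\dot\beta$. The derivative of $|Me_5|^2$ is then $2\dot\omega_3=\dot\beta\ne0$, a contradiction. Hence $\dot\beta=\dot b=\dot m=0$, and $\dot\omega=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
By smoothness and homogeneity, $\mathcal I_\alpha-\mathcal I_0$ has Lipschitz constant at most $C\alpha$ on $\mathcal K$. By \eqref{hess}, $\mathcal I(D^2u)=\mathcal I_\alpha(\xi)+\cS^3$. For $\alpha$ small and $L$ large, Lemma \ref{inv} and \eqref{rem} therefore give
$$|\xi(X)-\xi(X')|\le C|D^2u(X)-D^2u(X')|.$$
By \eqref{error}, the restriction of $F_0$ to the set $D^2u(\Omega)$ has Lipschitz constant at most $C_1\alpha^2$, with $C_1$ absolute. Extend this restriction to all symmetric matrices, with the same constant, by
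$$E(M):=\inf_{X\in\Omega}\big\{F_0(D^2u(X))+C_1\alpha^2|M-D^2u(X)|\big\},$$
and set $F:=F_0-E$. Then $F(D^2u)=0$ in $\Omega$, and $F(0)=0$ because $D^2u\to0$ at infinity. If $C_1\alpha\le1$, then \eqref{ell} shows that $F$ is uniformly elliptic with constants $5\alpha$ and $4$.
\end{proof}

\end{document}
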